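# Exact phase shift of (1+1)-dimensional nonlocal spatial solitons of every order in lead glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase shift of spatial solitons in a (1+1)-dimensional lead glass sample of width $2L$ is studied without approximating the model. We prove that there is exactly one soliton for each power $P$ and each number of nodes $n$, with thermostatted, imperfectly cooled or one-sided insulated walls. Its phase shift rate increases strictly with $P$. For thermostatted walls the rate decreases strictly with $n$ and equals $PL/2-c_nP^{2/3}$ plus a remainder whose exact, exponentially small order is found. For the fundamental soliton $0.6760<c_0<0.6775$, and the coefficient of the degree of nonlocality is 6–8% larger than its perturbative value. In the strongly nonlocal case, no beam of the same power accumulates phase faster over long distances than the fundamental soliton, apart from an exponentially small correction.

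## 1. Introduction

The theory of strongly nonlocal spatial solitons began with the model of Snyder and Mitchell [1], in which the light-induced index is a parabola. Guo *et al.* [2] noticed that the height of this parabola gives the soliton a large phase shift. In lead glass (LG), whose thermal nonlinearity supports such solitons [3], the effect was measured directly [4] and through cross-phase modulation [5].

Shou, Wu and Guo [6] treated the (1+1)-dimensional [(1+1)D] sample by second-order perturbation of the parabolic index. For a fundamental soliton of width $\mu$ and a large degree of nonlocality $\alpha=L/\mu$, their phase shift rate $\gamma$ and power $P$ are

$$
\gamma\mu^2\approx\frac{\sqrt\pi}{2}\,\alpha-0.935,\qquad P\mu^3\approx\sqrt\pi . \tag{1}
$$

The dimensionless perturbation coefficients in that calculation are $-1/12$ and $1/60$. They do not decrease with $\alpha$, so Eq. (1) has no controlled error. Later work showed that the parabolic model remains quantitatively inaccurate in diffusive media, and replaced it by other approximations [7,8]. Multipole solitons of the finite sample were computed numerically by Dong and Ye [9]. Ma *et al.* [10] approximated the surface solitons at an insulated wall, and reported that their formula for the propagation constant disagrees with the numerical one.

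Rigorous results are available on the infinite line. There Choquard and Stubbe [11] proved existence and uniqueness of the ground state and the lowest odd state, together with their scaling and virial laws. Stubbe and Vuffray [12] proved existence of higher states. Uniqueness of the ground state in a three-dimensional ball is due to Feliciangeli and Seiringer [13]. These results do not cover the slab, whose walls break the scaling symmetry and are the origin of the large phase shift.

In this paper we classify all solitons of the finite sample (Sec. 2) and derive their exact phase shift rate (Sec. 3). We then replace Eq. (1) by a law with rigorously bounded coefficients (Sec. 4) and show that it also limits the phase shift of nonstationary beams (Sec. 5).

## 2. The solitons of a finite sample

On $-L\le x\le L$ the field $u$ and the nonlinear index $N$ obey

$$
iu_z+\tfrac12u_{xx}+(N+b)u=0,\qquad N_{xx}=-|u|^2, \tag{2}
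$$

$$
u(\pm L)=0,\qquad N(\pm L)\pm a_\pm N_x(\pm L)=0. \tag{3}
$$

The optical boundary condition is that of Refs. [9,10]. The thermal resistances $a_\pm\in[0,\infty]$ are not both infinite, and an infinite value means $N_x=0$. The background index $b(x)$ is any smooth concave function. A linear $b$ describes unequal wall temperatures. We call the case $a_\pm=0$, $b=0$ of Ref. [6] the *standard sample*.

Write $N=G|u|^2$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm. The operator $G$ is symmetric. Integration by parts and Eq. (3) give $\langle\sigma,G\sigma\rangle\ge\|(G\sigma)'\|^2>0$ for $\sigma\ne0$. If $Y(\pm L)=0$, then $\langle Y',GY'\rangle\le\|Y\|\,\|(GY')'\|$, and therefore

$$
\langle Y',GY'\rangle\le\|Y\|^2. \tag{4}
$$

A soliton is a solution $u=\phi(x)e^{i\gamma z}$ with power $P=\|\phi\|^2>0$. It satisfies

$$
\mathcal H\phi=0,\qquad \mathcal H=-\tfrac12\partial_x^2-W,\qquad W=N+b-\gamma. \tag{5}
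$$

Dirichlet eigenvalues are simple, so after removing a constant phase $\phi$ is real and $\phi'(-L)>0$. It is smooth, with simple zeros $-L=x_0<\dots<x_{n+1}=L$. With $\rho=\phi^2$ we have $W''\le-\rho$. The linearization of Eq. (5) and its quadratic form are

$$
\mathcal L\psi=\mathcal H\psi-2\phi\,G(\phi\psi),\qquad Q(\psi)=\langle\psi,\mathcal L\psi\rangle .
$$

Below, $\psi$ is real, smooth and zero at the walls.

### A. Perturbations that preserve the power of each lobe

Suppose that $\psi\neq0$ and

$$
\int_{x_j}^{x_{j+1}}\phi\psi\,dx=0,\qquad j=0,\dots,n. \tag{6}
$$

Then $Y=2\int_{-L}^x\phi\psi$ vanishes at least to second order at the nodes and to third order at the walls. Hence $f=Y/\rho$ is smooth, $f(\pm L)=0$, and $\psi=f\phi'+\frac12f'\phi$. Using $\phi''=-2W\phi$, we find

$$
\mathcal H\psi=\left(W'f+2Wf'-\tfrac14f'''\right)\phi-f''\phi'.
$$

We multiply by $\psi$, use $2\phi\psi=(f\rho)'$, and integrate the terms containing $W'f$ and $f'''$ once by parts. Since $\rho''=2\phi'^2-4W\rho$, this gives

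$$
\langle\psi,\mathcal H\psi\rangle=\int\left[\tfrac18\rho f''^2+W\rho f'^2-\tfrac12W''\rho f^2-f(\omega f')'\right]dx,
$$

where $\omega=\frac34\phi'^2+\frac12W\rho$ and $\omega'=\frac12W'\rho-W\rho'$. One more integration by parts yields

$$
\langle\psi,\mathcal H\psi\rangle=\int\left[\tfrac18\rho f''^2+\tfrac32gf'^2-\tfrac12W''\rho f^2\right]dx,\qquad g=\tfrac12\phi'^2+W\rho. \tag{7}
$$

Now $g'=W'\rho$ and $W'$ decreases, so $g$ takes its minimum at a wall. There $g=\frac12\phi'^2>0$. The last term of Eq. (7) contributes at least $\frac12\|Y\|^2$, whereas Eq. (4) gives $2\langle\phi\psi,G(\phi\psi)\rangle\le\frac12\|Y\|^2$. Thus

$$
Q(\psi)\ge\tfrac32\int gf'^2dx>0 . \tag{8}
$$

Equation (6) consists of $n+1$ conditions whose sum is $\langle\phi,\psi\rangle=0$. Consequently, *a space on which $Q\le0$ has dimension at most $n+1$, and at most $n$ if it is orthogonal to $\phi$.*

### B. Existence and uniqueness

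By Sturm's theorem, $\phi$ is the $(n+1)$th eigenfunction of $\mathcal H$. Since $G$ is positive, $Q$ is negative definite on the span $\mathcal S$ of the first $n+1$ eigenfunctions. The dimension bound then shows that $\mathcal L$ has exactly $n+1$ negative eigenvalues and no zero eigenvalue.

Let $\chi=-\mathcal L^{-1}\phi$. It is $Q$-orthogonal to $\phi^\perp$, and $Q(\chi)=-\langle\phi,\chi\rangle$. The index argument of stability theory [14] now fixes the sign of $\langle\phi,\chi\rangle$.

- If it were zero, $\chi$ and the first $n$ eigenfunctions of $\mathcal H$ would span an $(n+1)$-dimensional subspace of $\phi^\perp$ with $Q\le0$.
- If it were negative, projection onto $\phi^\perp$ along $\chi$ could only decrease $Q$. The image of $\mathcal S$ would again be such a subspace.

Both cases are excluded, so $\langle\phi,\chi\rangle>0$.

We next continue the solutions from zero power, keeping the number of nodes fixed as in Ref. [15]. With $\phi=\sqrt P\,v$, the problem is

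$$
-\tfrac12v''-(P\,Gv^2+b-\gamma)v=0,\qquad\|v\|^2=1 .
$$

Its derivative in $(v,\gamma)$ maps $(\psi,\eta)\in(H^2\cap H^1_0)\times\mathbb R$ to $(\mathcal L\psi+\eta v,\,2\langle v,\psi\rangle)\in L^2\times\mathbb R$. It is invertible for $P>0$ by the preceding paragraphs, and for $P=0$ because the eigenvalues are simple. Every solution therefore continues uniquely and analytically to nearby $P$.

For bounded $P$ the potential $P\,Gv^2+b$ is bounded in $C^1$. Its $(n+1)$th Dirichlet eigenvalue, and hence $\gamma$, is bounded, and $v$ is bounded in $C^3$. Simple zeros cannot appear or disappear under $C^1$ limits. The $n$-node solutions with $v'(-L)>0$ thus form a compact set over any interval $0\le P\le P_1$. Their number at given $P$ is consequently finite and independent of $P$. At $P=0$ it is one.

Along this branch $\partial_P\phi=\gamma'(P)\chi$, so $1=2\gamma'(P)\langle\phi,\chi\rangle$. We have proved the following.

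**Result 1.** *For every $P>0$ and $n\ge0$, Eqs. (2) and (3) have exactly one soliton of power $P$ with $n$ nodes, up to a constant phase. Its operator $\mathcal L$ is invertible and has $n+1$ negative eigenvalues. Its phase shift rate $\gamma_n(P)$ is analytic, and $\gamma_n'(P)>0$.*

In a symmetric sample, uniqueness forces $\phi(-x)=(-1)^n\phi(x)$.

## 3. The phase shift rate of the soliton with $n$ nodes

From here on we consider the standard sample.

### A. Ordering of the rates

The quantity

$$
h=\phi'^2+2W\rho+W'^2=\phi'(\pm L)^2+P^2/4 \tag{9}
$$

is independent of $x$. Differentiating $W''=-\rho$ twice gives $W''''+8WW''-2W'^2=-2h$.

Suppose that two different solitons share $P$ and $\gamma$. Their initial data at $-L$ must differ, so we may assume $h_1<h_2$. Put $D=W_1-W_2$, $S=W_1+W_2$ and $y=D'$. Then

$$
y'''+4Sy'-2S'y+4S''D=2(h_2-h_1),
$$

and $D=y=y'=y''=0$ at $-L$. Hence $y>0$ just to the right of $-L$. By symmetry $y(0)=0$, so $y$ has a first zero $x_*\in(-L,0]$.

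As in third-order oscillation theory [16], set $M=yy''-\frac12y'^2+2Sy^2$. On $(-L,x_*)$ we have $S'\ge0$, $S''\le0$ and $D>0$, so

$$
M'=y\left[4S'y-4S''D+2(h_2-h_1)\right]>0 .
$$

This contradicts $M(-L)=0$ and $M(x_*)\le0$. The curves $\gamma_n(P)$ therefore never meet. They start from $-\pi^2(n+1)^2/(8L^2)$ at $P=0$, and so

$$
\gamma_0(P)>\gamma_1(P)>\gamma_2(P)>\cdots . \tag{10}
$$

### B. An exact formula

The scaling $u=P^{2/3}\tilde u(P^{1/3}x,P^{2/3}z)$ gives a beam of unit power in a sample of half-width

$$
\ell=P^{1/3}L .
$$

We use these units unless $P$ is displayed. For any beam let $\rho=|u|^2$ and

$$
V(x)=\tfrac12\int|x-\xi|\rho(\xi)\,d\xi,\quad K=\tfrac12\|u_x\|^2,\quad U=\tfrac12\int V\rho\,dx,\quad X=\int x\rho\,dx .
$$

The solution of the Poisson equation is

$$
N=\frac\ell2-V-\frac{xX}{2\ell}. \tag{11}
$$

A soliton has $X=0$. It therefore satisfies $\phi''=2(V-\lambda)\phi$ with $\lambda=\ell/2-\gamma$. Multiplying this equation by $\phi$ and by $x\phi'$, and using $\int xV'\rho\,dx=U$, we obtain

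$$
\lambda=K+2U,\qquad 2K-U=\ell p,\qquad p=p_n(\ell)=\phi'(\ell)^2 . \tag{12}
$$

Hence $\lambda=\frac53\epsilon-\frac13\ell p$, where $\epsilon(\ell)=K+U>0$.

Before scaling, $K+U=P^{5/3}\epsilon(P^{1/3}L)$. By the soliton equation, its derivative along the branch at fixed $L$ is $P^{2/3}\lambda$. This gives $\lambda=\frac53\epsilon+\frac13\ell\epsilon'$, and therefore $\epsilon'=-p$. In particular, the limit $c_n=\frac53\epsilon(\infty)$ exists, and $\lambda=c_n-R_n$ with

$$
R_n(\ell)=\tfrac13\ell\,p_n(\ell)-I(\ell),\qquad I(\ell)=\tfrac53\int_\ell^\infty p_n(s)\,ds . \tag{13}
$$

### C. Size of the remainder

Since $X=0$, we have $V=x/2+\tau$, where $\tau(x)=\int_x^\ell(\xi-x)\rho\,d\xi\ge0$. Also $V(0)=\min V\le2U<\lambda$.

Let $\ell>2\lambda$. There is a turning point in $(0,2\lambda]$ at which $V=\lambda$, and there Eq. (9) gives $\phi'^2\le\frac14+p$. Beyond this point, $\phi$ is positive, decreasing and convex after a choice of sign. Thus $\phi'(2\lambda)^2\le\frac14+p$.

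We compare $\phi$ with the solution of Airy's equation

$$
F''=tF,\qquad F(t)=1+\frac{t^3}{6}+\frac{t^6}{180}+\cdots,
$$

evaluated at $t=x-2\lambda$. The Wronskian $\Omega=\phi F'-\phi'F$ satisfies

$$
\Omega'=-2\tau\phi F\le0,\qquad\Omega(2\lambda)=|\phi'(2\lambda)|,\qquad\Omega(\ell)=\sqrt p\,F(\ell-2\lambda). \tag{14}
$$

It follows that

$$
p\le\frac1{4\,[F(\ell-2\lambda)^2-1]} . \tag{15}
$$

To eliminate $\lambda$, note that $\lambda\le c_n+I$, that $I$ decreases to zero, and that $(F^2-1)/t^3$ increases from $\frac13$. If $I(\ell_*)=\frac12$ for some $\ell_*\ge2c_n+3$, Eq. (15) would give

$$
I(\ell_*)\le\frac53\int_2^\infty\frac{3\,dt}{4t^3}=\frac5{32},
$$

a contradiction. So $I<\frac12$ for all $\ell\ge2c_n+3$. With $T=\ell-2c_n-1$, Eq. (15) and its integral then give

$$
p\le\frac1{4[F(T)^2-1]},\qquad I\le\frac{5T}{24[F(T)^2-1]} . \tag{16}
$$

For a lower bound, fix $n$ and let $\ell$ be large. On $[2\lambda,\ell]$ we have $\phi\le3|\phi'|$. For $x>\ell-1$ this follows from convexity. Otherwise it follows from

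$$
|\phi'(x)|\ge\int_x^{x+1}(\xi-x)\phi(\xi)\,d\xi\ge\tfrac12\left[\phi(x)-|\phi'(x)|\right].
$$

Consequently $\phi\le3|\phi'(2\lambda)|e^{-(x-2\lambda)/3}$, and $\int_{2\lambda}^\ell\tau\,dx$ is bounded uniformly in $\ell$.

On $[0,2\lambda]$ the coefficient $V-\lambda$ is uniformly bounded, so $|\phi|\le C|\phi'(2\lambda)|$ there as well. The normalization $\|\phi\|=1$ then bounds $\Omega(2\lambda)$ away from zero. Since $\Omega'\ge-6\tau\Omega$, the same is true of $\Omega(\ell)$.

Thus $p\asymp F(\ell-2\lambda)^{-2}$, where $\asymp$ means that the ratio lies between two positive constants depending only on $n$. We have $F(t)\asymp t^{-1/4}\exp(\frac23t^{3/2})$ for large $t$, and Eq. (16) allows us to replace $\lambda$ by $c_n$. Then $I=O(p/\sqrt\ell)$, so $R_n\asymp\ell p$. We arrive at the following law.

**Result 2.** *In the standard sample, the ordering (10) and the identity*

$$
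\gamma_n=\frac{PL}{2}-c_nP^{2/3}+P^{2/3}R_n(P^{1/3}L) \tag{17}
$$

*hold for all $P$, $L$ and $n$, with $R_n$ given by Eq. (13). For $\ell\ge2c_n+3$,*

$$
|R_n(\ell)|\le\frac{\ell}{4\,[F(\ell-2c_n-1)^2-1]} . \tag{18}
$$

*For large $\ell$ the remainder is positive, and*

$$
R_n(\ell)\asymp\ell^{3/2}\exp\left[-\tfrac43(\ell-2c_n)^{3/2}\right]. \tag{19}
$$

The size of $c_n$ follows from $|x|/2\le V\le|x|/2+V(0)$. By Eq. (12), $V(0)\le2U\le\frac45\lambda$. Let $\nu_0<\nu_1<\cdots$ be the eigenvalues of $-\partial_x^2+|x|$ on the line, which are the moduli of the zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$. The min–max principle and the limit $\ell\to\infty$ give

$$
\tfrac12\nu_n\le c_n\le\tfrac52\nu_n . \tag{20}
$$

## 4. The coefficients of the fundamental soliton

### A. Dependence on the power

By Eq. (11), the Hamiltonian is, up to a constant,

$$
E=K+U+\frac{X^2}{4\ell}. \tag{21}
$$

By compactness it has a minimizer of unit power in $H^1_0$, which may be taken nonnegative. By Result 1 this minimizer is the fundamental soliton. Any compactly supported $v\in H^1(\mathbb R)$ can be centered and placed in a sufficiently wide sample. Since $\epsilon$ decreases to $\frac35c_0$, scaling gives

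$$
K[v]+U[v]\ge\tfrac35c_0\|v\|^{10/3}. \tag{22}
$$

By a cutoff, this extends to Gaussians. The intensity $e^{-x^2/s^2}/(\sqrt\pi s)$ has $K=1/(4s^2)$ and $U=s/\sqrt{8\pi}$. Minimizing over $s$ gives $c_0\le\frac54(2\pi)^{-1/3}<0.6775$.

For the lower bound we use the enclosed power as the coordinate, as in Lagrangian treatments of quantum diffusion [17]. Put $t=2\int_0^x\rho\,d\xi\in[-1,1]$, $r(t)=2\rho$ and $w=1-t^2$, and let a dot denote $d/dt$. For the fundamental soliton $\dot r=2\phi'/\phi$ and $V'=t/2$, so that

$$
K=\frac1{16}\int\dot r^2dt,\qquad U=\frac18\int\frac wr\,dt,\qquad -r^2\ddot r=w+4p,\qquad r(\pm1)=0 . \tag{23}
$$

The differential equation is Eq. (9) in the new variables.

Take $\zeta=\operatorname{artanh}t+\frac54t-\frac1{12}t^3$. Then $w\dot\zeta=(1+w/2)^2$. The integrals of $\operatorname{artanh}^2t$, $t\operatorname{artanh}t$ and $t^3\operatorname{artanh}t$ over $[-1,1]$ are $\pi^2/6$, $1$ and $2/3$, so $\|\zeta\|^2=\pi^2/6+211/63$. The Cauchy–Schwarz inequality and an integration by parts give

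$$
\frac{64}9=\left(\int\sqrt{w\dot\zeta}\,dt\right)^2\le8U\int r\dot\zeta\,dt\le32\,U\sqrt K\,\|\zeta\| .
$$

The boundary terms vanish because $r=O(\sqrt{1-|t|})$. Hence $K+U\ge3(KU^2/4)^{1/3}\ge(3\|\zeta\|^2)^{-1/3}$, and

$$
c_0\ge\frac53\left(\frac{\pi^2}2+\frac{211}{21}\right)^{-1/3}>0.6760 .
$$

### B. Dependence on the degree of nonlocality

We define the width as in Ref. [6], by $\mu^{-4}=-N''(0)$. The scale-invariant product $P\mu^3$ then equals $[2/r(0)]^{3/4}$. Two elementary facts let us bound $r(0)$.

(i) Let $r_1,r_2$ be continuous on $[-1,1]$, and smooth and positive inside. If $0<-r_1^2\ddot r_1\le-r_2^2\ddot r_2$ inside and $r_1\le r_2$ at the ends, then $r_1\le r_2$ everywhere. Otherwise $r_1-r_2$ would have a positive second derivative at its positive maximum.

(ii) If $q(0)=\dot q(0)=q(1)=0$ and $\ddot q$ decreases on $[0,1)$, then $q\ge0$ on $[0,1]$. Indeed, $q/t^2=\int_0^1(1-\theta)\ddot q(\theta t)\,d\theta$ decreases to zero.

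For an upper bound, define $y(t)$ by $t=\operatorname{erf}s$ and $y=e^{-s^2}$. Then $\ddot y=-\pi/(2y)$, and (ii) gives $y\ge w$. The function $r_2=(2/\pi)^{1/3}(y+2p)$ satisfies

$$
-r_2^2\ddot r_2=(y+2p)^2/y\ge w+4p ,
$$

so $r\le r_2$.

For a lower bound, put $t=\frac{35}{16}\int_0^s(1-\xi^2)^3d\xi$ with $|s|\le1$, and $r_1=(1225/2048)^{1/3}(1-s^2)^4$. Then $-r_1^2\ddot r_1=(1-s^2)^5$. For $q=w-(1-s^2)^5$, the second derivative

$$
\ddot q=-2+10\left(\frac{16}{35}\right)^2\frac{1-3s^2}{(1-s^2)^3}
$$

decreases on $[0,1)$. So $q\ge0$ and $r_1\le r$. Evaluating both bounds at $t=0$, we find, at every power,

$$
\frac{(4\pi)^{1/4}}{(1+2p)^{3/4}}\le P\mu^3\le\sqrt{\frac{128}{35}} . \tag{24}
$$

Finally, let $r$ and $\tilde r$ belong to two fundamental solitons with $p\le\tilde p$. The function $d=(4\tilde p)^{1/3}\sqrt w$ satisfies $-d^2\ddot d\ge4\tilde p$. Since $r$ and $d$ are concave, $-(r+d)^2(\ddot r+\ddot d)\ge w+4\tilde p$. By (i), $r\le\tilde r\le r+d$.

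Thus $P\mu^3$ tends to a limit $A$ as $\ell\to\infty$, with error $O(p^{1/3})$. We insert this in Eq. (17) and use Eq. (16), $\ell=(P\mu^3)^{1/3}\alpha$ and $\frac49\sqrt A>\frac12$.

**Result 3.** *In the strongly nonlocal limit $\ell\to\infty$, the fundamental soliton satisfies*

$$
\gamma_0\mu^2=\frac A2\,\alpha-c_0A^{2/3}+O\!\left(e^{-\alpha^{3/2}/2}\right), \tag{25}
$$

*where $(4\pi)^{1/4}\le A\le\sqrt{128/35}$ and $0.6760<c_0<0.6775$.*

## 5. The phase shift of an arbitrary beam

Consider any input in $H^2\cap H^1_0$. The nonlinearity is locally Lipschitz on this space, and $\|Nu\|_{H^2}\le C\|u\|_{H^1}^2\|u\|_{H^2}$. Conservation of $P$ and $E$ therefore makes the solution global. We define its phase shift by averaging the local rate $\partial_z\arg u$ over the intensity,

$$
\Theta(Z)=\frac1P\int_0^Z dz\;\operatorname{Im}\int\bar u\,u_z\,dx .
$$

For a soliton, $\Theta=\gamma Z$. At unit power, Eqs. (2) and (11) give

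$$
\frac{d\Theta}{dz}=\frac\ell2-\Lambda,\qquad\Lambda=K+2U+\frac{X^2}{2\ell}\ge E .
$$

We need a lower bound close to $c_0$ for the average of $\Lambda$. If $E\ge c_0$ there is nothing to prove, so assume $E<c_0<1$. Then

$$
|X|\le2\sqrt\ell,\qquad\int|x-X|\rho\,dx\le4U\le4,\qquad\rho\le\sqrt2 .
$$

For large $\ell$, at least half of the power therefore lies in $|x|\le\ell/8$. Let $m(s)$ be the power in $|x|>s$. From now on, $C$ and $C_1$ denote absolute constants.

We add to $\Lambda$ a total derivative, a standard way of bounding averages [18], and choose for it a localized virial [19]. Let $f=\ell f_0(x/\ell)$, where $f_0$ is a fixed smooth odd function with $f_0(s)=s$ on $[0,\frac12]$, $f_0(1)=0$ and $-\frac32\le f_0'\le1$. Then $|f|\le|x|$ and $|f-x|\le\ell$.

The quantity $J=\operatorname{Im}\int f\bar uu_x\,dx$ satisfies $|J|\le5\sqrt\ell$, because $\int x^2\rho\,dx\le12\ell$ and $K<1$. Since $f$ vanishes at the walls,

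$$
\frac{dJ}{dz}=\int\left(f'|u_x|^2-\tfrac14f'''\rho+f\rho N_x\right)dx .
$$

The condition $f'\le1$ implies

$$
\int f\rho V'dx=\tfrac14\iint[f(x)-f(\xi)]\operatorname{sgn}(x-\xi)\rho(x)\rho(\xi)\,dx\,d\xi\le U .
$$

Also $|\int f\rho\,dx-X|\le\ell\,m(\ell/2)$, and $f'''$ vanishes for $|x|<\ell/2$. Using Eq. (11) and $\frac12+\frac13f'\ge0$, we obtain

$$
\Lambda+\frac13\frac{dJ}{dz}\ge\frac53\left(\frac12\int_{|x|<\ell/2}|u_x|^2dx+U\right)-C\sqrt\ell\,m(\ell/2). \tag{26}
$$

Fix $s\in[\ell/4,\ell/2]$. Let $v$ equal $u$ on $[-s,s]$ and fall linearly to zero over a length $\ell^{-1/2}$ on each side. Removing the tails of $u$ lowers $U$ by at least $\ell m(s)/32$, because they lie at distance at least $\ell/8$ from half of the power. The two linear pieces add at most $C\sqrt\ell\,[\rho(s)+\rho(-s)]=-C\sqrt\ell\,m'(s)$ to $K+U$. Moreover $\|v\|^2\ge1-m(s)$.

We apply Eq. (22) to $v$. For large $\ell$, the terms of order $m$ and $\sqrt\ell\,m$ are absorbed by part of the term $\frac53\ell m/32$, and Eq. (26) becomes

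$$
\Lambda+\frac13\frac{dJ}{dz}\ge c_0+\frac\ell{32}m(s)+C_1\sqrt\ell\,m'(s).
$$

The left side does not depend on $s$. We average over $s$ with the weight $e^{\kappa s}$, where $\kappa=\sqrt\ell/(32C_1)$. The last two terms form the derivative of $C_1\sqrt\ell\,e^{\kappa s}m$. Since $0\le m\le1$,

$$
\Lambda+\frac13\frac{dJ}{dz}\ge c_0-\frac{\ell}{32\,(e^{\kappa\ell/4}-1)} .
$$

It remains to integrate over $z$, use the bound on $J$ and $R_0>0$, and restore the units.

**Result 4.** *There are absolute constants $k,\ell_0>0$ such that, if $\ell=P^{1/3}L\ge\ell_0$, every beam of power $P$ in the standard sample satisfies*

$$
\Theta(Z)\le\left[\gamma_0(P)+P^{2/3}e^{-k\ell^{3/2}}\right]Z+4\sqrt\ell\qquad\text{for all }Z>0 . \tag{27}
$$

## 6. Discussion

Table 1 compares the results for the fundamental soliton with Eq. (1). The perturbation method gives the leading term $PL/2$ and the linear dependence on $\alpha$ correctly. Its remaining coefficients lie outside the rigorous intervals, and the discrepancy persists however wide the sample is. The error of Eq. (17) without its remainder, in contrast, is already negligible at the onset of strong nonlocality. Since $F(9)>2\times10^6$, Eq. (18) gives $|R_0|<10^{-12}$ for $\ell\ge12$, which corresponds to $\alpha$ above about 10.

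**Table 1.** Coefficients of the fundamental soliton in the strongly nonlocal limit.

| Quantity | Perturbation method [6] | Proved here |
|---|---|---|
| $P\mu^3$ | 1.772 | between 1.882 and 1.913 |
| Coefficient of $\alpha$ in $\gamma_0\mu^2$ | 0.886 | between 0.941 and 0.957 |
| Constant subtracted in $\gamma_0\mu^2$ | 0.935 | between 1.03 and 1.05 |
| $(PL/2-\gamma_0)/P^{2/3}$ | 0.638 | between 0.6760 and 0.6775 |

Equation (17) also covers two other samples. Equal wall resistances $a_\pm=a$ raise the index of a symmetric beam by the constant $aP/2$, and so add $aP/2$ to every $\gamma_n$. A sample of width $d$ with one insulated and one thermostatted wall is half of a standard sample, by the reflection used in Ref. [10]. Its $n$-node surface soliton therefore has the rate

$$
\gamma=Pd-(2P)^{2/3}\left[c_{2n+1}-R_{2n+1}\!\left((2P)^{1/3}d\right)\right],
$$

which is the quantity that the approximation of Ref. [10] did not capture.

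Result 4 has no instantaneous analogue. For large $\ell$, Eq. (12) gives $K\to c_0/5$ and $U\to2c_0/5$. Compressing the soliton by the factor $2^{1/3}$ at fixed power then lowers $\Lambda$ to about $\frac35\,2^{2/3}c_0\approx0.95\,c_0$. Such a beam initially gains phase faster than the soliton, and Eq. (27) shows that it cannot sustain this rate.

The constants $c_n$ and $A$ are defined by limits and have not been found in closed form. For $n\ge1$ we have only the bounds (20). The stability of the multipoles, which was studied numerically in Ref. [9], is not decided by Result 1.

## 7. Conclusion

In (1+1)D LG the power and the number of nodes determine the soliton uniquely, for all the thermal boundary conditions (3) and any concave background index. In the standard sample its phase shift rate is $PL/2-c_nP^{2/3}$, up to a correction caused by tunnelling to the walls and given exactly by Eq. (13). The fundamental soliton has the largest rate among all solitons of the same power. In the strongly nonlocal case its rate is also, to exponential accuracy, the largest that any beam of that power can sustain.
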